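# Reductions as shortcuts: a short proof of the subdivision-algebra theorem for a product of two simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a lattice path $\nu$ from $(0,0)$ to $(a,b)$, von Bell attached a polynomial $P_\nu$ that encodes a subdivision of $\Delta_a\times\Delta_b$ and whose reduced forms encode triangulations. We prove this by one elementary induction, in which each reduction adds a shortcut to a weighted digraph. The shortest-path distances are heights inducing the subdivision. Hence all these triangulations are regular, which answers a question of von Bell. We also show, without any counting, that the length reduction order gives the cyclic $\nu$-Tamari complex.

## 1. Known results and what is new

Mészáros used the subdivision algebra to dissect root polytopes and flow polytopes [M11, M15]. Von Bell and Yip [BY] applied it to certain subpolytopes of $\Delta_a\times\Delta_b$. Von Bell [B] extended it to the whole product, realized as a flow polytope. His result has three parts.

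1. The product has a subdivision into flow polytopes that is dual to a simplex [B, Theorem 3.5, Corollary 3.8]. The proof is an iterative decomposition of signed flows into routes.
2. The polynomial $P_\nu$ encodes this subdivision, and its reduced forms encode triangulations [B, Theorem 4.6]. This is the main theorem. The proof applies Mészáros's triangulation theorem [M15, Theorem 3] to each cell. That theorem is proved for a particular family of reduction orders, using the theorem of Danilov, Karzanov and Koshevoy [DKK].
3. The length reduction order gives the cyclic $\nu$-Tamari complex [B, Theorem 5.7]. The proof uses a volume formula for flow polytopes, the enumeration of $(I,J)$-trees, and a comparison of dual graphs.

Ceballos, Padrol and Sarmiento [CPS] had introduced this complex and realized it as a regular triangulation. Von Bell asks, after his Corollary 4.7, whether every reduced form gives a regular triangulation. Recent work [ABD+] obtains the cyclohedron from flows on graphs with cycles, by means of framings rather than arbitrary reduction sequences. I know of no other proof of von Bell's theorem and no earlier answer to his question.

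**What is new.** One induction (Lemma 5) gives parts 1 and 2 together, for every reduction order. It treats all cells at once, so no gluing is needed. It also supplies explicit heights at every stage, which proves regularity. Part 3 then follows from two short observations.

None of the theorems above is used. We need only elementary facts about flows and polytopes, and the following standard construction [DRS, Chapter 2]. Given heights $h$ on the vertices of a polytope, take each affine function $g$ with $g\le h$ on the vertices, and form the convex hull of the vertices where $g=h$. These sets are the faces of a polyhedral subdivision, the *regular subdivision* induced by $h$. A face is *interior* if it is not contained in the boundary of the polytope.

## 2. Statement

Index the letters of $\bar\nu=E\nu N$ from left to right by $1,\dots,n$, giving the same index to the two letters of each valley $EN$. An example is $E_1N_1E_2E_3N_3E_4N_4$. Let $I$ and $J$ be the index sets of the $E$'s and the $N$'s, and let $V=I\cap J=\{v_1<\dots<v_w\}$. Then $n=a+b+2-w$. Put
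$$\Pi=\Delta_a\times\Delta_b=\operatorname{conv}\{u_{ij}:i\in I,\ j\in J\},\qquad u_{ij}=(\mathbf e_i,\mathbf e_j)\in\mathbb R^I\times\mathbb R^J .$$

An *arc* is a pair $ij\in I\times J$ with $i\ne j$, viewed as a directed edge on the vertex set $[n]$. A *forest* is a set of arcs with no cycle when directions are ignored; $\{ij,ji\}$ counts as a cycle. For a forest $F$, put $x^F=\prod_{ij\in F}x_{ij}$ and
$$Q(F)=\operatorname{conv}\{u_{ij}: F\text{ contains a directed path from }i\text{ to }j\}.$$
Paths with no arcs are allowed, so $u_{vv}\in Q(F)$ for all $v\in V$.

Form $\widehat F$ by adding a source $s$, a sink $t$, and the edges $s\to i$ for $i\in I$ and $j\to t$ for $j\in J$. The *flow polytope* $\mathcal F_{\widehat F}$ is the set of nonnegative unit flows from $s$ to $t$ on $\widehat F$.

Let $U$ be the digraph with the following $n$ edges:

- the cycle $C=\{c_1,\dots,c_w\}$, where $c_r=v_rv_{r+1}$ and $v_{w+1}=v_1$;
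- a *pendant* arc from each $i\in I\setminus V$ to the next element of $V$;
- a *pendant* arc to each $j\in J\setminus V$ from the previous element of $V$.

For $i\in I$ and $j\in J$ there is exactly one directed path from $i$ to $j$ in $U$.

For nonempty $S\subseteq[w]$, let $U_S=U\setminus\{c_r:r\in S\}$. (If $w=1$, then $c_1$ is a loop, and it is always deleted.) The tree $U_r:=U_{\{r\}}$ is the graph $G(\nu(r))$ of [B], so von Bell's polynomial is
$$P_\nu=\sum_{\emptyset\ne S\subseteq[w]}\beta^{|S|-1}x^{U_S}.$$

A *reduction* chooses a product $x_{ij}x_{jk}$, with $i\neq k$, that divides some term. It makes the replacement
$$x_{ij}x_{jk}\ \longrightarrow\ x_{ik}x_{ij}+\beta x_{ik}+x_{ik}x_{jk}$$
in **every** term divisible by that product [B, Definition 4.4]. A polynomial is *reduced* if no reduction applies.

Give every arc occurring in $P_\nu$ the *cost* $\ell=1$. If the $m$-th reduction is at $x_{ij}x_{jk}$, give $ik$ the cost
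$$\ell(ik)=\ell(ij)+\ell(jk)-2\cdot 3^{-m}.$$
We will see that $ik$ has not occurred before, so this is well defined.

**Theorem 1.** *Let $P$ be obtained from $P_\nu$ by any sequence of reductions, possibly empty. Let $h(u_{ij})$ be the least cost of a directed path from $i$ to $j$ along arcs occurring in $P$. Let $\mathcal S$ be the regular subdivision of $\Pi$ induced by $h$.*

1. *We have $P=\sum_{F\in\mathcal T}\beta^{\,n-1-|F|}x^F$ for a set $\mathcal T$ of forests. The map $F\mapsto Q(F)$ is a bijection from $\mathcal T$ onto the interior faces of $\mathcal S$. The face $Q(F)$ has codimension $n-1-|F|$ and is integrally equivalent to $\mathcal F_{\widehat F}$.*
2. *For $P=P_\nu$, the maximal cells are $Q(U_1),\dots,Q(U_w)$, and $\bigcap_{r\in S}Q(U_r)=Q(U_S)$ for every nonempty $S\subseteq[w]$. Thus $\mathcal S$ is dual to a simplex with $w$ vertices.*
3. *Each reduction refines $\mathcal S$, and every sequence of reductions terminates. If $P$ is reduced, then $\mathcal S$ is a triangulation, and $Q(F)$ is the simplex with vertices $u_{ij}$ for $ij\in F$ and $u_{vv}$ for $v\in V$.*

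Lemma 4 transfers these statements to the flow polytope used in [B].

Next, place the letters of $\bar\nu$ in order on a circle. For $ij\in I\times J$, let $[i,j]$ be the closed circular interval running forward from $E_i$ to $N_j$. A subset of $I\times J$ is *noncrossing* if any two of its intervals are nested or disjoint. The noncrossing subsets form the *cyclic $\nu$-Tamari complex*.

The *length* of an arc $ij$ is $(j-i)\bmod n$. Call a reduction at $x_{ij}x_{jk}$ *longest* if, in every term it affects, $ij$ is the longest arc into $j$ and $jk$ is the longest arc out of $j$. If some reduction at the middle vertex $j$ is possible, then so is a longest one: maximize the sum of the two lengths. Von Bell's order $\rho_{\rm len}$ performs a longest reduction with $j$ minimal at each step.

**Theorem 2.** *If a reduced form is reached by longest reductions, then the faces of its triangulation are indexed exactly by the noncrossing subsets of $I\times J$.*

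## 3. Flows on a forest

For a flow $f$ on $\widehat F$, let $\pi(f)=(p,q)\in\mathbb R^I\times\mathbb R^J$ list its values on the edges at $s$ and at $t$. Extend $p$ and $q$ by zero to $[n]$. For $e\in F$, let $K_e$ be the component of $F\setminus\{e\}$ containing the tail of $e$. Conservation of flow gives
$$f(e)=\sum_{v\in K_e}(p_v-q_v).\tag{1}$$
Conversely, if $F$ is a spanning tree and $(p,q)\in\Pi$, then (1) defines a real-valued unit flow, possibly with negative entries.

Call a forest *admissible* if every vertex outside $V$ lies on one of its arcs.

**Lemma 3.** *For an admissible forest $F$, the map $\pi$ is an integral equivalence $\mathcal F_{\widehat F}\to Q(F)$. The polytope $Q(F)$ has codimension $n-1-|F|$ in $\Pi$, and its relative interior is the image of the strictly positive flows.*

*Proof.* The digraph $\widehat F$ is acyclic, so every nonnegative unit flow is a convex combination of $s$–$t$ paths. The path $s,i,\dots,j,t$ maps to $u_{ij}$. Hence the image is $Q(F)$, and (1) gives a linear inverse with integer coefficients.

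By admissibility, every vertex in $[n]$ has an incoming and an outgoing edge in $\widehat F$. So every edge lies on an $s$–$t$ path, and the average of these paths is strictly positive. Therefore the relative interior consists of the strictly positive flows. Since $\widehat F$ is connected, with $n+2$ vertices and $|F|+a+b+2$ edges, the dimension is $(|F|+a+b+2)-(n+1)=a+b-(n-1-|F|)$. ∎

The next lemma only translates notation. Von Bell's polytope $\mathcal F_{\widehat G_B(\nu)}$ consists of the unit flows on $\widehat{U_w}$ with values in $[-1,1]$ on $c_1,\dots,c_{w-1}$ and in $[0,1]$ elsewhere. Its *routes* are $s$–$t$ paths that may traverse these $c_r$ in either direction. His cell $\mathcal Q_r$ is the convex hull of the routes that do not traverse $c_r$ forward, and that traverse $c_r$ backward if they traverse anything backward.

**Lemma 4.** *The map $\pi$ is an integral equivalence $\mathcal F_{\widehat G_B(\nu)}\to\Pi$ taking $\mathcal Q_r$ to $Q(U_r)$.*

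*Proof.* For $(p,q)\in\Pi$, the values (1) on the tree $U_w$ lie in $[-1,1]$, and they equal $p_i$ or $q_j$ on pendant arcs. This proves the first claim.

Compare the route $s,i,\dots,j,t$ with the directed path from $i$ to $j$ in $U$. Either they use the same arcs of $C$, or the route uses exactly the complementary arcs of $C$, backward. In both cases the route is one of those defining $\mathcal Q_r$ exactly when the path avoids $c_r$. ∎

## 4. The induction

A *potential* is a vector $\lambda\in\mathbb R^n$. It gives each arc $yz$ that has a cost the *slack*
$$\sigma(yz)=\ell(yz)+\lambda_y-\lambda_z .$$

**Lemma 5.** *Each reduction introduces an arc that has not occurred before. After $m$ reductions, $P=\sum_{F\in\mathcal T}\beta^{\,n-1-|F|}x^F$ for a set $\mathcal T$ of admissible forests. With $A=\bigcup_{F\in\mathcal T}F$, the following hold.*

- **(Potentials)** *Every $F\in\mathcal T$ has a potential with slack $0$ on $F$ and slack at least $3^{-m}$ on $A\setminus F$.*
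- **(Flows)** *Every $(p,q)\in\Pi$ with positive coordinates is the image of a strictly positive flow on $\widehat F$ for some $F\in\mathcal T$.*

*Proof.* **Base case.** Each $U_S$ is an admissible forest with $n-|S|$ arcs.

Prescribe $\lambda_z-\lambda_y=1$ for $yz\in U_S$, and $\lambda_z-\lambda_y=1-w/|S|$ for the deleted edges $yz$. These differences sum to zero around $C$, the only cycle of $U$, so such a $\lambda$ exists. The deleted edges have slack $w/|S|\ge1$.

Given a positive $(p,q)$, take the real-valued flow (1) on $U_w$, and put $0$ on $c_w$. It is positive on the pendant arcs. Add a constant around $C$ so that the minimum on $C$ becomes $0$. The result is a strictly positive flow on $\widehat{U_S}$, where $S$ records the zeros.

**Inductive step.** Let the $m$-th reduction be at $x_{ij}x_{jk}$, and put $\varepsilon=3^{-m}$. Let $\mathcal T$ and $A$ refer to the polynomial before this reduction. In the given potentials, all nonzero slacks are then at least $3\varepsilon$.

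*The arc $ik$ is new.* Suppose $ik\in A$. The number $\sigma(ij)+\sigma(jk)-\sigma(ik)$ does not depend on the potential. A forest containing $ij$ and $jk$ cannot contain $ik$, so its potential makes this number negative. The potential of a forest containing $ik$ makes it nonnegative. This is a contradiction.

So the cost of $ik$ is well defined, and for every potential
$$\sigma(ik)=\sigma(ij)+\sigma(jk)-2\varepsilon.\tag{2}$$

*The terms.* Each $F\in\mathcal T$ containing both $ij$ and $jk$ is replaced by three *children*
$$F_0\cup\{ik,ij\},\qquad F_0\cup\{ik\},\qquad F_0\cup\{ik,jk\},\qquad\text{where }F_0=F\setminus\{ij,jk\}.$$
They are forests, because $i,j,k$ lie in three different components of $F_0$. They are admissible, because $j\in V$. They carry the stated powers of $\beta$. Since $ik$ is new, a child differs from all old terms and determines its parent, so no term is repeated. The new set of arcs is $A\cup\{ik\}$.

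*Potentials.* If $F$ does not contain both $ij$ and $jk$, keep its potential. By (2), $\sigma(ik)\ge3\varepsilon-2\varepsilon=\varepsilon$.

If $F$ contains both, choose $\alpha\in\{0,\varepsilon,2\varepsilon\}$. Add $\alpha$ to its potential on the component of $i$ in $F_0$, and add $\alpha-2\varepsilon$ on the component of $k$. The slacks on $F_0$ remain $0$, and
$$\sigma(ij)=\alpha,\qquad\sigma(jk)=2\varepsilon-\alpha,\qquad\sigma(ik)=0.$$
All changes to the potential lie in $[\alpha-2\varepsilon,\alpha]$. So each slack on $A\setminus F$ drops by at most $2\varepsilon$ and remains at least $\varepsilon$. The three values of $\alpha$ therefore give potentials for the three children, in the order listed.

*Flows.* Take a strictly positive flow $f$ on $\widehat F$ with image $(p,q)$. If $F$ is not replaced, keep $f$. Otherwise subtract $\min(f(ij),f(jk))$ from both $ij$ and $jk$, and send this amount along $ik$. The result has the same image and is a strictly positive flow for one of the three children. ∎

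## 5. Proof of Theorem 1

**Part 1.** Let $\lambda$ be the potential of $F\in\mathcal T$. A directed path from $i$ to $j$ in $A$ costs $\lambda_j-\lambda_i$ plus the sum of its slacks. Hence
$$h(u_{ij})\ge\lambda_j-\lambda_i,$$
with equality exactly when $F$ contains a directed path from $i$ to $j$. The right side is the value at $u_{ij}$ of the linear function $\sum_{z\in J}\lambda_zq_z-\sum_{y\in I}\lambda_yp_y$. So $Q(F)$ is a face of $\mathcal S$.

By Lemma 3, this face is interior, has the stated codimension, and is integrally equivalent to $\mathcal F_{\widehat F}$. By (Flows), the relative interiors of these faces cover the relative interior of $\Pi$, so there are no other interior faces. Finally, $Q(F)$ determines reachability in $F$, and the arcs of a forest are the cover relations of its reachability order. So $F\mapsto Q(F)$ is injective.

**Part 2.** The faces of codimension zero are the $Q(U_r)$. The vertex $u_{ij}$ lies in $Q(U_S)$ exactly when the path from $i$ to $j$ in $U$ avoids $c_r$ for all $r\in S$. Faces of a subdivision meet in the convex hull of their common vertices, which gives the intersection formula. By part 1, the interior faces under reverse inclusion then form the poset of nonempty subsets of $[w]$.

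**Part 3.** Reachability in a child implies reachability in its parent, so each reduction refines $\mathcal S$. Each reduction adds a new arc, so the process terminates.

If $P$ is reduced, no $F\in\mathcal T$ contains a directed path of two arcs. So $Q(F)$ has just the $|F|+w$ listed vertices. Its dimension is $a+b-(n-1-|F|)=|F|+w-1$, so it is a simplex. ∎

## 6. Proof of Theorem 2

**Every face is noncrossing.** A maximal simplex comes from a descendant of some $U_r$. Cut the circle at the peak $NE$ between $v_r$ and $v_{r+1}$, and order $[n]$ linearly from the cut. All arcs of $U_r$ are now increasing. No two of them *interlace*, that is, have the form $yz,\ y'z'$ with $y<y'<z<z'$.

A longest reduction at $x_{ij}x_{jk}$ preserves both properties. The new arc $ik$ is increasing. If an old arc $yz$ had $y<i<z<k$, it would interlace $ij$ (if $z<j$), be longer than $ij$ (if $z=j$), or interlace $jk$ (if $z>j$). The case $i<y<k<z$ is symmetric.

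In a reduced term, $y<y'=z<z'$ is impossible as well. Since $[y,z]$ and $[y',z']$ with $y\le y'$ cross only if $y<y'\le z<z'$, no two arcs of the term cross. The intervals $[v,v]$ cross nothing.

**Every noncrossing set is a face.** We claim that a point of $\Pi$ has at most one expression as a convex combination of the $u_{ij}$ with noncrossing support.

Given two different expressions, subtract their coefficientwise minimum from both. This leaves two positive combinations with the same sum and with disjoint, nonempty, noncrossing supports $X$ and $Y$. These supports use the same letters of $\bar\nu$. Among the used letters, some $E_i$ is immediately followed on the circle by some $N_j$.

The set $X$ has an interval starting at $E_i$ and an interval ending at $N_j$. Both contain $[i,j]$, so they are nested, and the smaller one must be $[i,j]$. Thus $ij\in X$. Likewise $ij\in Y$, a contradiction. This proves the claim.

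Now let $Z$ be a nonempty noncrossing set. The barycenter of $\{u_{ij}:ij\in Z\}$ lies in a simplex of the triangulation, whose vertex set is noncrossing. By the claim, that vertex set contains all these $u_{ij}$. So $Z$ is a face. ∎

## 7. Sources of the ideas

Rerouting the smaller of two flows is the Postnikov–Stanley reduction, as presented in [M15]. Shifting a flow around $C$ is a continuous form of the Dvoretzky–Motzkin cycle lemma. Potentials are the classical certificates for shortest paths; for their relation to regular subdivisions of products of simplices, see [DS, JL]. The update of the potentials is an explicit form of the usual argument that stellar subdivision preserves regularity.

In Section 6, the preservation of non-interlacing is the observation of [B, Lemma 5.5], reproved here. The uniqueness claim is a weighted form of the uniqueness of noncrossing matchings; compare [CPS, Section 6].
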